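\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Hypertranscendence of Liouville's Series]{Hypertranscendence of Liouville's Series under the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11J91; 12H05 Secondary 11M26; 11B85}
\keywords{Liouville's function, hypertranscendence, Mahler equations, Dirichlet series}

\begin{abstract}
Let $F(X)=\sum_{n\geq1}\lambda(n)X^n$, where $\lambda$ is Liouville's function. Assuming the Riemann hypothesis, we prove that $F$ satisfies no algebraic differential equation. In fact the series $F^{(j)}(X^d)$, for $j\geq0$ and $d\geq1$, are algebraically independent over $\CC(X)$, so nonlinear Mahler equations are excluded too. It suffices to assume that the nontrivial zeros of $\zeta(s)$ lie on finitely many vertical lines. Under the same assumption for Dirichlet $L$--functions, we obtain the corresponding result for $\lambda$ along all arithmetic progressions. Linear independence is proved unconditionally.
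\end{abstract}

\maketitle

\section{Introduction}

Banks, Luca, and Shparlinski \cite{BLS} proved that the series
\begin{equation}\label{series}
F(X)=\sum_{n\geq1}\lambda(n)X^n
\end{equation}
is not rational, and Borwein and Coons \cite{BC} that it is not algebraic. Here $\lambda$ is Liouville's function, the completely multiplicative function with $\lambda(p)=-1$ at each prime $p$. This paper concerns the question of whether \eqref{series} satisfies any algebraic differential or functional equation.

A family of power series is {\em differentially independent} if its members and all their derivatives are algebraically independent over $\CC(X)$. A single series with this property is {\em hypertranscendental}. A {\em Mahler equation} for $G$ is a polynomial relation over $\CC(X)$ among $G(X),G(X^k),\ldots,G(X^{k^m})$, where $k\geq2$.

Linear equations of either kind are known to be impossible for $F$. For differential equations this is contained in the following classification.

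\begin{theorem}[B\'ezivin \cite{Bez}; Bell, Bruin, and Coons \cite{BBC}]\label{BBC}
Let $f$ be a complex--valued multiplicative function whose generating series satisfies a nontrivial linear differential equation over $\CC(X)$. Then $f$ is eventually zero, or $f(n)/n^k$ is periodic for some integer $k$.
\end{theorem}

For Mahler equations, Coons \cite{Coo} deduced from the poles of $\zeta(2s)/\zeta(s)$ that $\lambda$ is not automatic, and one may then apply the next result.

\begin{theorem}[Adamczewski, Bell, and Smertnig \cite{ABS}]
If a complex power series satisfies a linear Mahler equation and its coefficients take finitely many values, then they form an automatic sequence.
\end{theorem}

These results say nothing about nonlinear equations. Theorem \ref{BBC} becomes false when the word ``linear'' is dropped, as the sum--of--divisors function and Ramanujan's $\tau$--function show. The hypertranscendence theorem of Adamczewski, Dreyfus, and Hardouin \cite{ADH} applies to solutions of linear difference equations, such as linear Mahler equations, and so does not reach $F$ either. As far as we know, the hypertranscendence of $F$ has not previously been derived from any standard conjecture. We derive it, and much more, from a weak form of the Riemann hypothesis.

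For a primitive Dirichlet character $\chi$, the trivial character modulo $1$ included, put
$$F_\chi(X)=\sum_{n\geq1}\lambda(n)\chi(n)X^n.$$
We say that $\chi$ {\em satisfies} (V) if the zeros of $L(s,\chi)$ in $0<\Re s<1$ lie on finitely many vertical lines. Our main result is proved in Section \ref{nontrivial}.

\begin{theorem}\label{main}
The series $F_\chi(X^d)$, where $d\geq1$ and $\chi$ runs over the primitive characters satisfying {\rm (V)}, are differentially independent.
\end{theorem}

The trivial character gives the following.

\begin{corollary}\label{corRH}
Assume the Riemann hypothesis. Then the series $F^{(j)}(X^d)$, for $j\geq0$ and $d\geq1$, are algebraically independent over $\CC(X)$. In particular, $F$ is hypertranscendental and satisfies no Mahler equation, linear or not.
\end{corollary}

The other characters account for arithmetic progressions. For $1\leq r\leq q$ let
$$S_{q,r}(X)=\sum_{n\geq0}\lambda(qn+r)X^n.$$
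Complete multiplicativity gives $S_{mq,mr}=\lambda(m)S_{q,r}$. The next corollary says that these identities generate all algebraic differential relations.

\begin{corollary}\label{corGRH}
Assume the Riemann hypothesis for all Dirichlet $L$--functions. Then the series $S_{q,r}$ with $1\leq r\leq q$ and $\gcd(q,r)=1$ are differentially independent.
\end{corollary}

\begin{proof}
Any finite set of these series consists, up to signs, of distinct members of $S_{Q,1},\ldots,S_{Q,Q}$ for some $Q$. The number of pairs $(\chi,d)$ in which $d\mid Q$ and $\chi$ is primitive of conductor dividing $Q/d$ is $\sum_{d\mid Q}\varphi(Q/d)=Q$. For each such pair,
$$F_\chi(X^d)=\lambda(d)\sum_{1\leq r\leq Q,\ d\mid r}\chi(r/d)\,X^rS_{Q,r}(X^Q).$$
By Theorem \ref{main} the $Q$ series on the left are differentially independent, so this $Q\times Q$ linear system is invertible. Hence the $X^rS_{Q,r}(X^Q)$ are differentially independent, and by the chain rule so are the $S_{Q,r}(X)$.
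\end{proof}

We have not been able to remove (V), and the unconditional hypertranscendence of $F$ remains open. For linear equations no hypothesis is needed. The following theorem, proved in Section \ref{trivial}, contains both linear results for $F$ quoted above, and also covers equations that mix derivatives with substitutions.

\begin{theorem}\label{linear}
The constant $1$ and the series $F_\chi^{(j)}(X^d)$, for all primitive $\chi$, $d\geq1$, and $j\geq0$, are linearly independent over $\CC(X)$.
\end{theorem}

The proofs put $X=e^{-t}$ and split $F_\chi(e^{-t})$ in two according to the poles of its Mellin transform. The poles at the trivial zeros contribute a function holomorphic at $t=0$. This function is an infinite sum of square roots, and its monodromy rules out every algebraic differential relation. The other poles contribute an oscillating function, and under (V) we can eliminate it from any relation.

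\section{Trivial Zeros and Linear Independence}\label{trivial}

Everything in this section is unconditional. Explicit formulas of the kind we use go back to Hardy and Littlewood \cite{HL}; Fawaz \cite{Faw} computed the contribution of the trivial zeros to $\sum_{n\leq x}\lambda(n)$.

For $\Re s>1$ we have
$$\mathcal{L}_\chi(s):=\sum_{n\geq1}\frac{\lambda(n)\chi(n)}{n^s}=\frac{L(2s,\chi^2)}{L(s,\chi)}.$$
Throughout, $\nu=(\chi,d,j)$ denotes a triple with $\chi$ primitive, $d\geq1$, and $j\geq0$. For $t>0$ set
$$f_\nu(t)=\Big(\frac{\partial}{\partial t}\Big)^{j}F_\chi(e^{-dt}),\qquad \Psi_\nu(s)=(-1)^jd^{-s}\Gamma(s+j)\mathcal{L}_\chi(s).$$
By the chain rule, the $f_\nu$ are obtained from the $F_\chi^{(j)}(X^d)$, with $X=e^{-t}$, by an invertible triangular substitution over $\CC(X)$. It therefore suffices to rule out relations among the $f_\nu$ whose coefficients are entire functions of $t$.

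Write $\int_{(c)}$ for the upward integral along $\Re s=c$. Mellin inversion gives the first formula below, and the second defines $H_\nu$:
\begin{equation}\label{mellin}
f_\nu(t)=\frac{t^{-j}}{2\pi i}\int_{(2)}\Psi_\nu(s)t^{-s}\,ds,\qquad
H_\nu(t)=\frac{t^{-j}}{2\pi i}\int_{(-1/2)}\Psi_\nu(s)t^{-s}\,ds.
\end{equation}
If $H_\chi:=H_{(\chi,1,0)}$, then $H_\nu$ is the $j$th derivative of $t\mapsto H_\chi(dt)$. For a nonzero rational $r$, put
$$\omega_r=\frac{\pi r}{2i},\qquad g_r(t)=\Big(1-\frac{t}{\omega_r}\Big)^{-1/2},\qquad g_r(0)=1.$$

\begin{lemma}\label{roots}
Let $\chi$ be primitive modulo $q$. For small $t>0$,
\begin{equation}\label{Hsum}
H_\chi(t)=\sum_{k\geq1}t^k\Res_{s=-k}\Gamma(s)\mathcal{L}_\chi(s)=\sum_{r\neq0}b_\chi(r)\big(g_r(t)-1\big),
\end{equation}
where the poles are at most simple and the function $b_\chi$ has these properties:
\begin{itemize}
\item[(i)] it is supported on $q^{-3}\ZZ\setminus\{0\}$, it is nonzero at some $r>0$, and $\sum_r|b_\chi(r)/r|<\infty$;
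\item[(ii)] for each rational $r>0$ and all sufficiently large primes $p$,
$$b_\chi(pr)=-\overline{\chi}(p)\,b_\chi(r)/p.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi(-1)=(-1)^{\fa}$ with $\fa\in\{0,1\}$. The functional equation \cite[Chapter 10]{MV} reads
$$L(s,\chi)=\varepsilon(\chi)\,2^s\pi^{s-1}q^{1/2-s}\,\Gamma(1-s)\sin\frac{\pi(s+\fa)}{2}\,L(1-s,\overline\chi),$$
with $|\varepsilon(\chi)|=1$. Let $\psi$ be the primitive character inducing $\chi^2$. It is even, and its conductor $q_1$ divides $q$. Apply the functional equation to $L(2s,\psi)$ and to $L(s,\chi)$, and use $\Gamma(s)\sin\pi s=\pi/\Gamma(1-s)$. This gives
\begin{equation}\label{fe}
\Gamma(s)\mathcal{L}_\chi(s)=\frac{\pi i^{\fa}(2\pi)^s\,\Gamma(1-2s)}{\Gamma(1-s)^2\sin\frac{\pi}{2}(s+\fa)}\,B(s),
\end{equation}
where, for a constant $c_\chi\neq0$,
$$B(s)=c_\chi\Big(\frac{q}{q_1^2}\Big)^s\frac{L(1-2s,\overline\psi)}{L(1-s,\overline\chi)}\prod_{p\mid q}\big(1-\psi(p)p^{-2s}\big).$$
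For $\Re s<0$ we multiply out to obtain an absolutely convergent series $B(s)=\sum_{r>0}b_\chi(r)r^s$ over $r\in q^{-3}\ZZ$. Set $b_\chi(-r)=(-1)^{\fa}b_\chi(r)$. Then (i) holds. The Euler factor of $B$ at $p\nmid q$ is $(1-\overline\chi(p)p^{s-1})/(1-\overline\psi(p)p^{2s-1})$, in which $p^s$ has coefficient $-\overline\chi(p)/p$. This gives (ii).

Let $r_\chi$ be the least positive element of the support of $b_\chi$. On the lines $\Re s=-K-\frac12$, uniformly in the integer $K\geq0$, we have
$$B(s)\ll r_\chi^{-K},\qquad \frac{\Gamma(1-2s)}{\Gamma(1-s)^2}=\frac{4^{-s}\,\Gamma(\frac12-s)}{\sqrt\pi\,\Gamma(1-s)}\ll4^K,\qquad \frac1{\sin\frac\pi2(s+\fa)}\ll e^{-\pi|\Im s|/2}.$$
So for $t<\pi r_\chi/2$ the contour defining $H_\chi$ may be moved arbitrarily far to the left. By \eqref{fe}, the poles crossed are at most simple and lie at $s=-k$, where $k\geq1$ and $k\equiv\fa\pmod2$. The residue of the integrand there is
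$$2\binom{2k}{k}\Big(\frac{it}{2\pi}\Big)^kB(-k).$$
Since $g_r(t)-1=\sum_{k\geq1}\binom{2k}{k}\big(\frac{it}{2\pi r}\big)^k$, summing over $k$ yields \eqref{Hsum}.
\end{proof}

Thus each $H_\nu$ is holomorphic at $t=0$. The signs of the square roots in \eqref{Hsum} can be changed independently by analytic continuation, and this gives the following.

\begin{proposition}\label{Hindep}
The germs $H_\nu$ at $t=0$ are algebraically independent over the ring of entire functions.
\end{proposition}

\begin{proof}
Let $I$ be a finite set of triples and $H=(H_\nu)_{\nu\in I}$. Suppose that $P(t;H(t))=0$ near $0$, where $P(t;Y)$ is a nonzero polynomial in $Y=(Y_\nu)_{\nu\in I}$ with entire coefficients. Its total degree $D$ is at least $1$. Fix a small $t_0>0$ at which the homogeneous part of degree $D$ does not vanish identically, and let $M\neq0$ be the symmetric $D$--linear form on $\CC^I$ associated with that part.

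As $g_r(dt)=g_{r/d}(t)$, Lemma \ref{roots} gives
$$H_\chi(dt)=\sum_{r\in R}b_\chi(dr)\big(g_r(t)-1\big),$$
where one set $R=N^{-1}\ZZ\setminus\{0\}$ serves for all triples in $I$. On any disc about $0$, all but finitely many terms are holomorphic and their sum converges uniformly. Hence $H$ may be continued term by term along any path avoiding the points $\omega_r$, $r\in R$. Define
$$v_r=\big(b_\chi(dr)\,g_r^{(j)}(t_0)\big)_{(\chi,d,j)\in I}\in\CC^I.$$
Given a finite set $E\subset R$, take a loop at $t_0$ with winding number $1$ about $\omega_r$ for $r\in E$, and $0$ about the other $\omega_r$. It changes the sign of $g_r$ exactly for $r\in E$. The relation persists under continuation, so
$$P\Big(t_0;\,H(t_0)-2\sum_{r\in E}v_r\Big)=0.$$
The alternating sum of these equations over the subsets of $\{r_1,\ldots,r_D\}$ is a $D$--fold difference of a polynomial of degree $D$. It gives
\begin{equation}\label{multi}
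M(v_{r_1},\ldots,v_{r_D})=0\qquad\text{for all distinct }r_1,\ldots,r_D\in R.
\end{equation}

We claim that the $v_r$ still span $\CC^I$ after any finite number of them is removed. Granting this, the arguments in \eqref{multi} may be replaced one at a time by arbitrary vectors. Then $M=0$, which is a contradiction.

To prove the claim, note that $g_r^{(j)}(t_0)=\frac12\cdot\frac32\cdots\frac{2j-1}{2}\,(\omega_r-t_0)^{-j}g_r(t_0)$. If the claim fails, there are therefore constants $c_{\chi,d,j}$, not all zero, with
$$\sum_{(\chi,d,j)\in I}c_{\chi,d,j}\,b_\chi(dr)\,(\omega_r-t_0)^{-j}=0$$
for all large rational $r$; for $r\notin R$ every term is zero. Let $Q$ be a common multiple of the conductors. Fix a rational $m>0$ and an integer $a$ prime to $Q$, and take $r=mp$ with $p\equiv a\pmod Q$ a large prime. By Lemma \ref{roots}(ii), the polynomial
$$\sum_{(\chi,d,j)\in I}c_{\chi,d,j}\,\overline\chi(a)\,b_\chi(dm)\,y^j$$
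vanishes at $y=(\omega_{mp}-t_0)^{-1}$. By Dirichlet's theorem it has infinitely many roots, so all its coefficients vanish. Distinct primitive characters induce distinct characters modulo $Q$, so varying $a$ gives
$$\sum_d c_{\chi,d,j}\,b_\chi(dm)=0$$
for every $\chi$, $j$, and rational $m>0$. Choose $\chi$ and $j$ with some $c_{\chi,d,j}\neq0$, let $d$ be the largest such index, and put $m=r_\chi/d$. Exactly one term of the last sum is then nonzero. This contradiction proves the claim.
\end{proof}

A linear relation among the $f_\nu$ passes to the $H_\nu$ on taking residues.

\begin{proof}[Proof of Theorem \ref{linear}]
Consider the continuous functions $f$ on $(0,1]$ with $f(t)=O(t^{-C})$ for some $C$, for which $\widehat f(s)=\int_0^1f(t)t^{s-1}\,dt$ continues meromorphically to $\CC$. To such an $f$ attach the formal Laurent series
$$f^\flat=\sum_{k\in\ZZ}t^k\Res_{s=-k}\widehat f(s).$$
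If $h=\sum_m h_mt^m$ is entire, then $\widehat{hf}(s)-\sum_{m<K}h_m\widehat f(s+m)$ is holomorphic for $\Re s>C-K$. Thus $hf$ lies in the same class, and $(hf)^\flat=hf^\flat$. Also $1^\flat=1$.

The function $\widehat{f_\nu}(s)$ differs from $\Psi_\nu(s-j)$ by an entire function. By the first equality in \eqref{Hsum}, the poles of $\Psi_\nu$ at negative integers contribute the Taylor series of $H_\nu$ to $f_\nu^\flat$. Hence $f_\nu^\flat-H_\nu$ is a Laurent polynomial. Suppose that $h_0+\sum_\nu h_\nu f_\nu=0$ with entire coefficients. Applying $\flat$ and multiplying by a suitable power $t^K$, we find that $\sum_\nu t^Kh_\nu H_\nu$ is entire. By Proposition \ref{Hindep} every $h_\nu$ vanishes, and then so does $h_0$.
\end{proof}

\section{Nontrivial Zeros and Algebraic Independence}\label{nontrivial}

We cannot take residues in a nonlinear relation, because the sums of two or more zeros need not form a discrete set. We use instead that these sums are few: there are only polynomially many if the zeros are taken up to height $T$, while the higher zeros are damped exponentially by the gamma function.

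By an {\em exponential sum of order at most $n$} we mean a function
$$p(u)=\sum_lp_l(u)e^{i\gamma_lu},$$
with real $\gamma_l$ and polynomials $p_l$ such that $\sum_l(1+\deg p_l)\leq n$. The following inequality is of the kind used by Tur\'an and Hal\'asz in the theory of power sums (compare \cite[Chapter 5]{Mon}). It requires no spacing of the frequencies, which is why we need not assume that zeros are simple or linearly independent.

\begin{lemma}\label{turan}
If $p$ is an exponential sum of order at most $n$, then for real $u$ and $T>0$,
$$|p(u)|\leq e\sum_{k\geq1}e^{-k/n}|p(u+kT)|.$$
\end{lemma}

\begin{proof}
Choose $z_1,\ldots,z_n$ on the unit circle so that each $e^{i\gamma_lT}$ occurs at least $1+\deg p_l$ times, and let
$$W(z)=\prod_{m=1}^n\frac{1-\overline{z}_mz}{1-e^{-2/n}\,\overline{z}_mz}=\sum_{k\geq0}W_kz^k\qquad(|z|<e^{2/n}).$$
On the circle $|z|=e^{1/n}$ each factor has modulus $e^{1/n}$. Hence $|W_k|\leq e^{1-k/n}$. By the choice of zeros, $\sum_kW_kk^me^{i\gamma_lkT}=0$ for $0\leq m\leq\deg p_l$. Therefore $\sum_kW_k\,p(u+kT)=0$, and the lemma follows since $W_0=1$.
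\end{proof}

\begin{definition}\label{adm}
A function $G:[0,\infty)\to\CC$ is {\em admissible} if there are a constant $C$ and an integer $\kappa\geq1$ such that:
\begin{itemize}
\item[(a)] $|G(u)|\leq\exp(C\log^2(u+2))$ for all $u\geq0$;
\item[(b)] for each $A\geq1$ and every sufficiently large integer $T$, there is an exponential sum $p$ of order at most $T^\kappa$ with
$$|G(u)-p(u)|\leq\exp(-T+u/T^A)\qquad(u\geq0).$$
\end{itemize}
\end{definition}

\begin{lemma}\label{unique}
The admissible functions form a $\CC$--algebra containing the constants. If $G$ is admissible and $G(u)=O(e^{-\eta u})$ for some $\eta>0$, then $G=0$.
\end{lemma}

\begin{proof}
Constants are admissible, and (a) is preserved by sums and products. For fixed $A$ and large $T$, condition (a) implies $|G(u)|\leq\exp(\sqrt T+u/T^A)$, as one sees by separating the cases $u\leq T^{2A}$ and $u>T^{2A}$. Let $G_1,G_2$ be admissible with a common $\kappa$, and let $p_1,p_2$ be given by (b) with $2T$ in place of $T$. For large $T$, the sum $p_1p_2$ has order at most $(2T)^{2\kappa}\leq T^{3\kappa}$, and
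$$|G_1G_2-p_1p_2|\leq3\exp\big(-2T+\sqrt{2T}+2u/(2T)^A\big)\leq\exp(-T+u/T^A).$$
In the same way $p_1+p_2$ approximates $G_1+G_2$.

For the second assertion fix $u\geq0$, and take $p$ from (b) with $A=\kappa+2$. Put $n=T^\kappa$. Since $T/T^A\leq1/(2n)$, we have, uniformly in $k\geq1$ and large $T$,
$$|p(u+kT)|\ll e^{-\eta T}+e^{-T+k/(2n)}.$$
Lemma \ref{turan} now gives $|p(u)|\ll T^\kappa(e^{-\eta T}+e^{-T})$, while $|G(u)-p(u)|\ll e^{-T}$. Letting $T\to\infty$ shows that $G(u)=0$.
\end{proof}

Let $\mathcal{B}$ be the set of functions on $(0,1]$ that are finite sums
$$\sum_\beta t^{-\beta}G_\beta(\log(1/t)),$$
with $\beta$ real and $G_\beta$ admissible. By Lemma \ref{unique} it is a $\CC$--algebra. The next proposition takes the place of the residue map $\flat$.

\begin{proposition}\label{separate}
Let $V_0=1$ and $V_1,\ldots,V_m\in\mathcal{B}$, and let $h_0,\ldots,h_m$ be holomorphic at $0$. If $\sum_lh_l(t)V_l(t)=0$ for small $t>0$, then there are Laurent polynomials $V_0^*=1,V_1^*,\ldots,V_m^*$ with $\sum_lh_lV_l^*=0$.
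\end{proposition}

\begin{proof}
Put $u=\log(1/t)$. Write $V_l=\sum_\beta t^{-\beta}G_{l,\beta}(u)$, using the single term $1$ for $V_0$, and write $h_l=\sum_{k\geq0}h_{l,k}t^k$. For real $\theta$ let
$$U_\theta=\sum_l\sum_{k-\beta=\theta}h_{l,k}\,G_{l,\beta}.$$
Each of these sums is finite, so $U_\theta$ is admissible. Only finitely many of the numbers $k-\beta$ lie below any given bound.

Suppose that some $U_\theta$ is nonzero, and take the least such $\theta$. By (a), admissible functions are $O(t^{-\epsilon})$ for every $\epsilon>0$. Truncating the Taylor series far enough out, we obtain
$$0=\sum_lh_l(t)V_l(t)=t^\theta U_\theta(u)+O(t^{\theta+\eta})\qquad(t\to0)$$
for some $\eta>0$. Then $U_\theta=0$ by Lemma \ref{unique}, a contradiction. So every $U_\theta$ vanishes.

Choose any linear functional $\ell$ on the space of admissible functions with $\ell(1)=1$, and set $V_l^*=\sum_{\beta\in\ZZ}\ell(G_{l,\beta})\,t^{-\beta}$. For $\theta\in\ZZ$, the coefficient of $t^\theta$ in $\sum_lh_lV_l^*$ is $\ell(U_\theta)=0$.
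\end{proof}

Hypothesis (V) enters only through the following proposition.

\begin{proposition}\label{ZinB}
If $\nu=(\chi,d,j)$ and $\chi$ satisfies {\rm (V)}, then $Z_\nu:=f_\nu-H_\nu$ belongs to $\mathcal{B}$.
\end{proposition}

\begin{proof}
Constants may depend on $\nu$. Write $s=\sigma+i\tau$, and let $\mathcal{Z}$ consist of $0$, $\frac12$, and the nontrivial zeros $\rho$ of $L(s,\chi)$. This set contains all poles of $\Psi_\nu$ in the strip $-\frac12\leq\sigma\leq2$.

We use two classical facts \cite[Chapters 15 and 16]{Dav}. For $|\tau|\geq2$ there are $O(\log|\tau|)$ zeros with $|\Im\rho-\tau|\leq1$, counted with multiplicity, and in the strip
$$\log|L(s,\chi)|=\sum_{|\Im\rho-\tau|\leq1}\log|s-\rho|+O(\log|\tau|).$$
The latter is the usual partial fraction formula for $L'/L$, integrated from $2+i\tau$. We combine these with Stirling's formula and the polynomial growth of $L(2s,\chi^2)$. If $0<\delta\leq\frac14$ and $s$ lies in the strip at distance at least $\delta$ from $\mathcal{Z}$, we get
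\begin{equation}\label{bound}
|\Psi_\nu(s)|\leq e^{-\pi|\tau|/2}\,(|\tau|+2)^{C\log(1/\delta)}.
\end{equation}
For $|\tau|\leq2$ this holds too, after increasing $C$, since there are only finitely many poles nearby.

By (V), the real parts $\beta$ of the points of $\mathcal{Z}$ form a finite subset of $[0,1)$. Let $\delta_0\in(0,\frac14]$ be less than half the least gap between them. For $0<\delta\leq\delta_0$, Cauchy's theorem, \eqref{mellin}, and \eqref{bound} give
$$Z_\nu(t)=\sum_\beta t^{-\beta-j}G_\beta(\log(1/t)),$$
where
$$G_\beta(u)=\frac1{2\pi i}\Big(\int_{(\beta+\delta)}-\int_{(\beta-\delta)}\Big)\Psi_\nu(s)e^{(s-\beta)u}\,ds$$
does not depend on $\delta$. We check that $G_\beta$ is admissible. By \eqref{bound}, for $u\geq0$,
$$|G_\beta(u)|\ll e^{\delta u}\,\Gamma\big(1+C\log(1/\delta)\big).$$
The choice $\delta=\delta_0/(u+1)$ gives (a).

For (b), let $A\geq1$, let $T$ be large, and take $\delta=T^{-A}$. Choose $T'\in[T,T+1]$ so that both $T'$ and $-T'$ are at distance at least $1/T$ from all ordinates of zeros. Let $p(u)$ be the sum of the residues of $\Psi_\nu(s)e^{(s-\beta)u}$ in the rectangle $|\sigma-\beta|\leq\delta$, $|\tau|\leq T'$. All these poles have real part $\beta$, so $p$ is an exponential sum. Its order is $O(T\log T)$, and hence at most $T^2$.

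The difference $G_\beta-p$ is an integral over four vertical half--lines and the two horizontal sides of the rectangle. On these, $|\tau|\geq T$, the distance to $\mathcal{Z}$ is at least $\delta$, and $|e^{(s-\beta)u}|\leq e^{\delta u}$. For large $T$, \eqref{bound} gives there
$$|\Psi_\nu(s)|\leq\exp\Big(-\frac{\pi|\tau|}2+CA\log T\log(|\tau|+2)\Big)\leq e^{-3|\tau|/2}.$$
Thus $|G_\beta(u)-p(u)|\leq\exp(-T+u/T^A)$ for all $u\geq0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem is false. Then there are a finite set $I$ of triples whose characters satisfy (V), and a nonzero polynomial $P(t;Y)$ in $Y=(Y_\nu)_{\nu\in I}$ with entire coefficients, such that
$$P\big(t;H(t)+Z(t)\big)=0\qquad(t>0).$$
Here $H=(H_\nu)_{\nu\in I}$ and $Z=(Z_\nu)_{\nu\in I}$. Let $D$ be the total degree of $P$, and expand
$$P(t;Y+Y')=\sum_\alpha P_\alpha(t;Y)\,(Y')^\alpha$$
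over multi--indices $\alpha$. Then $P_0=P$, and $P_\alpha$ has degree less than $D$ in $Y$ when $\alpha\neq0$.

The functions $P_\alpha(t;H(t))$ are holomorphic at $0$ by Lemma \ref{roots}, and the monomials $Z^\alpha$ lie in $\mathcal{B}$ by Proposition \ref{ZinB}. Proposition \ref{separate} therefore provides Laurent polynomials $V_\alpha^*$, with $V_0^*=1$, such that
$$P^*(t;Y):=\sum_\alpha V_\alpha^*(t)P_\alpha(t;Y)$$
vanishes at $Y=H(t)$. The part of degree $D$ of $P^*$ is that of $P$, so $P^*\neq0$. After multiplication by a power of $t$, its coefficients are entire. This contradicts Proposition \ref{Hindep}.
\end{proof}

\section{Concluding Remarks}

The proofs allow the coefficients of a relation to be any entire functions of $t$. So in Theorems \ref{main} and \ref{linear}, the field $\CC(X)$ may be replaced by the field of all meromorphic functions on $\CC\setminus\{0\}$.

Corollary \ref{corRH} does not extend to infinitely many substitutions at once. We have
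$$\sum_{d\geq1}F(X^d)=\sum_{n\geq1}X^{n^2},$$
and Jacobi showed that this theta series satisfies an algebraic differential equation of order three. Under the Riemann hypothesis, every partial sum of the left side is hypertranscendental.

Finally, we indicate what stands in the way of removing (V). If (V) fails, the sums of boundedly many zeros might be dense in an open subset of the plane. An absolutely convergent series $\sum_k c_ke^{\alpha_ku}$ with such exponents can vanish identically without its coefficients vanishing \cite{BSZ}, so no general uniqueness statement can replace Lemma \ref{unique}. What we have proved unconditionally is that a single algebraic differential or Mahler equation for $F$ would force the nontrivial zeros of $\zeta(s)$ to have infinitely many distinct real parts.

\begin{thebibliography}{99}

\bibitem{ABS} B.~Adamczewski, J.~Bell, and D.~Smertnig, \emph{A height gap theorem for coefficients of Mahler functions}, J. Eur. Math. Soc. \textbf{25} (2023), 2525--2571.

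\bibitem{ADH} B.~Adamczewski, T.~Dreyfus, and C.~Hardouin, \emph{Hypertranscendence and linear difference equations}, J. Amer. Math. Soc. \textbf{34} (2021), 475--503.

\bibitem{BLS} W.~D. Banks, F.~Luca, and I.~E. Shparlinski, \emph{Irrationality of power series for various number theoretic functions}, Manuscripta Math. \textbf{117} (2005), 183--197.

\bibitem{BBC} J.~P. Bell, N.~Bruin, and M.~Coons, \emph{Transcendence of generating functions whose coefficients are multiplicative}, Trans. Amer. Math. Soc. \textbf{364} (2012), 933--959.

\bibitem{Bez} J.-P. B\'ezivin, \emph{Fonctions multiplicatives et \'equations diff\'erentielles}, Bull. Soc. Math. France \textbf{123} (1995), 329--349.

\bibitem{BC} P.~Borwein and M.~Coons, \emph{Transcendence of power series for some number theoretic functions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1303--1305.

\bibitem{BSZ} L.~Brown, A.~Shields, and K.~Zeller, \emph{On absolutely convergent exponential sums}, Trans. Amer. Math. Soc. \textbf{96} (1960), 162--183.

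\bibitem{Coo} M.~Coons, \emph{(Non)automaticity of number theoretic functions}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 339--352.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative number theory}, third ed., Springer, New York, 2000.

\bibitem{Faw} A.~Y. Fawaz, \emph{The explicit formula for $L_0(x)$}, Proc. London Math. Soc. (3) \textbf{1} (1951), 86--103.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes}, Acta Math. \textbf{41} (1916), 119--196.

\bibitem{Mon} H.~L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series in Mathematics, vol.~84, Amer. Math. Soc., 1994.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

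\end{thebibliography}
\end{document}
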